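\documentclass[12pt]{article}
\usepackage[left=1in,right=1in,top=1in,bottom=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prb}{Problem}

\title{Distinct distances in growing dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g_d(n)$ be the smallest number of distinct distances among $n$ points of $\R^d$, and let $m_k(d)$ be the largest size of a subset of $\R^d$ with at most $k$ distances. We show that
\[g_d(n)=\Theta\big(d\,n^{2/d}\big)\qquad\text{for all } 2^d\le n\le 2^{d^{3/2}},\]
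with absolute implied constants. This follows from the bound $m_k(d)\le C^d(k/d)^{d/2+8\sqrt d}$, which we prove for all $k\ge d$. For large $d$ and $k/d$ it is essentially the square root of the bound $\binom{d+k}{k}$ of Bannai, Bannai, Stanton and Blokhuis. The integer grid gives $m_k(d)\ge (k/d)^{d/2}$.

We also treat the nearly $k$-distance sets of Frankl and Kupavskii. We prove that they have at most $\binom{d+2k}{d}$ points, so that their maximum size is $(\Theta(k/d))^d$ for all $k\ge d$. This gives an estimate of the same precision in the Tur\'an-type problem of Erd\H os, Makai, Pach and Spencer on nearly equal distances.
\end{abstract}

\section{Introduction}

A \emph{$k$-distance set} is a set in which at most $k$ different positive distances occur. Write $m_k(d)$ for the maximum size of such a set in $\R^d$, and $g_d(n)=\min\{k: m_k(d)\ge n\}$ for the inverse function. A set is an \emph{$\ep$-nearly $k$-distance set} if all its distances are at least $1$ and can be covered by $k$ intervals of length $\ep$. Write $M_k(d)$ for the largest $M$ such that $\R^d$ contains an $\ep$-nearly $k$-distance set of size $M$ for every $\ep>0$. Our main result describes these quantities when the dimension is allowed to grow.

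\begin{thm}\label{thm0}
There are absolute constants $c,C>0$ such that the following holds for every $d\ge1$.
\begin{itemize}
\item[(i)] If $2^d\le n\le 2^{d^{3/2}}$, then $c\,d\,n^{2/d}\le g_d(n)\le d\,n^{2/d}$.
\item[(ii)] If $d\le k\le d\,2^{\sqrt d}$, then $(k/d)^{d/2}\le m_k(d)\le (Ck/d)^{d/2}$.
\item[(iii)] If $k\ge d$, then $(k/d)^{d}\le M_k(d)\le (3ek/d)^{d}$.
\end{itemize}
\end{thm}

Sections~\ref{sec11} and~\ref{sec12} review what was known about equal and nearly equal distances. Section~\ref{sec13} recalls the constructions that give one side of each estimate. The other sides follow from the results of Section~\ref{sec14}, which have no upper restriction on $n$ or $k$. They are proved in Section~\ref{proofs}.

\subsection{Equal distances}\label{sec11}

The problem of estimating $g_d(n)$ was posed by Erd\H os \cite{Erd46}. It has been studied from two ends.

For fixed $d$ and large $n$, the tools come from incidence geometry. Guth and Katz \cite{GK} proved $g_2(n)=\Omega(n/\log n)$, and Solymosi and Vu \cite{SV} proved $g_d(n)=\Omega_d(n^{2/d-2/(d(d+2))})$ for $d\ge3$. Recently Tidor, Yu and Zakharov \cite{TYZ} obtained $g_3(n)\ge n^{2/3-o(1)}$, and a preprint of OpenAI \cite{OAI} gives $g_d(n)\ge c_dn^{2/d}$ for every fixed $d\ge 3$, as Erd\H os had conjectured. The constants in these statements depend on $d$ in an unspecified way. They therefore give no information on, say, $100^d$ or $d!$ points in $\R^d$.

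For fixed $k$ and large $d$, the tools come from linear algebra. Bannai, Bannai and Stanton \cite{BBS} and Blokhuis \cite{Blok} proved that
\begin{equation}\label{eqbbs}
m_k(d)\le\binom{d+k}{k}
\end{equation}
for all $k$ and $d$. A short proof, phrased in terms of Hilbert functions, was found by Petrov and Pohoata \cite{PP}. For $k\le d$, subsets of the Boolean cube give $m_k(d)\ge\max\{\binom{d+1}{k},2^k\}$, and so $\log m_k(d)=\Theta(k\log(2d/k))$. Equivalently,
\begin{equation}\label{eqsmall}
g_d(n)=\Theta\Big(1+\frac{\log n}{\log(2d/\log n)}\Big)\qquad\text{for }2\le n\le 2^d.
\end{equation}
For $n\ge 2^d$, however, \eqref{eqbbs} only gives $g_d(n)=\Omega(d\,n^{1/d})$, while the grid has about $d\,n^{2/d}$ distances. In other words, if $k=\lambda d$ with $\lambda$ a large constant and $d\to\infty$, then $m_k(d)^{1/d}$ was known to lie between $\sqrt\lambda$ and $O(\lambda)$. We do not know of a published bound of smaller order. Theorem~\ref{thm0} shows that $\sqrt\lambda$ is the right order. Together with \eqref{eqsmall}, it determines $g_d(n)$ up to an absolute constant factor whenever $d\ge(\log_2 n)^{2/3}$.

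\subsection{Nearly equal distances}\label{sec12}

Let $M_k(d,n)$ be the maximum number of pairs with distance in a union of $k$ unit intervals, among $n$ points of $\R^d$ that are pairwise at least $1$ apart. The study of this quantity was begun by Erd\H os, Makai, Pach and Spencer \cite{EMPS} and continued in \cite{EMP,EMP2}. Frankl and Kupavskii \cite{FK} reduced it to a question on nearly $k$-distance sets. Let $N_k(d)$ be the largest $N$ with the following property: for all $\alpha,\ep>0$ there are an $\ep$-nearly $k$-distance set $P\subset\R^d$ of size $N$ and unit vectors $v_p$, $p\in P$, with $|\ip{v_p}{p-q}|\le\alpha\|p-q\|$ for all $p,q\in P$. Note that $N_k(d)\ge M_k(d-1)$.

\begin{thm}[\cite{FK}]\label{thmfk}
For fixed $k\ge1$ and $d\ge2$ we have $M_k(d,n)=\big(1-\frac1{N_k(d)}+o(1)\big)\frac{n^2}2$.
\end{thm}

They also proved that $N_k(d+1)=M_k(d)=m_k(d)$ if $k\le3$ or $d\ge d_0(k)$, and that $M_k(d)=\Theta_d(k^d)$ for fixed $d$. For general $k$ and $d$, the available upper bounds on $M_k(d)$ were $2(k+1)^d$ from \cite{FK} and $(d+1)^k$ from \cite{EMP2}. For $k=d$ both are larger than $d^d$, while the known constructions have exponential size.

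\subsection{Constructions}\label{sec13}

The squared distances in the grid $\{0,\dots,a\}^d$ are integers not exceeding $da^2$. Taking $a=\lfloor\sqrt{k/d}\rfloor$ and $a=\lceil n^{1/d}\rceil-1$, respectively, we obtain the classical bounds
\[m_k(d)\ge(k/d)^{d/2}\qquad\text{and}\qquad g_d(n)\le d\,n^{2/d}.\]
Following \cite{EMP2}, stretch the $i$-th coordinate of the grid by $K^{3^i}$, where $K\to\infty$. Every distance is then within $o(1)$ of one of the $da$ numbers $jK^{3^i}$ with $1\le j\le a$. Taking $a=\lfloor k/d\rfloor$ gives $M_k(d)\ge(k/d)^d$.

\subsection{Main results}\label{sec14}

From now on $c$ and $C$ denote positive absolute constants, which may change from line to line. Logarithms are natural unless a base is shown.

\begin{thm}\label{thmmain}
For all $k\ge d\ge1$ we have $m_k(d)\le C^d(k/d)^{d/2+8\sqrt d}$.
\end{thm}

In particular, $m_k(d)=\binom{d+k}{k}^{1/2+o(1)}$ whenever both $d$ and $k/d$ tend to infinity, at any rates.

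\begin{cor}\label{corg}
For all $d\ge 1$ and $n\ge2^d$ we have $g_d(n)\ge c\,d\,n^{2/(d+16\sqrt d)}$.
\end{cor}

If $k\le d\,2^{\sqrt d}$, then $(k/d)^{8\sqrt d}\le 2^{8d}$. Also, $2/(d+16\sqrt d)\ge 2/d-32d^{-3/2}$. Hence these two statements imply parts (i) and (ii) of Theorem~\ref{thm0}. Their point is the uniformity in $d$: for fixed $d$ and $n\to\infty$ the bounds of \cite{SV,OAI} are stronger. The proof does not use those bounds. Its only non-elementary ingredient is the packing lemma of Haussler \cite{Hau}.

Part (iii) of Theorem~\ref{thm0} is a consequence of the following analogue of \eqref{eqbbs}.

\begin{thm}\label{thmnear}
For all $k,d\ge1$ we have $M_k(d)\le\binom{d+2k}{d}$.
\end{thm}

Thus $M_k(d)$ and $m_k(d)^2$ differ by a factor of at most $C^d$ in the range of Theorem~\ref{thm0} (ii). We record two further consequences for the questions of \cite{FK}.

\begin{cor}\label{cornear}
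Let $d\ge2$.
\begin{itemize}
\item[(i)] If $k\ge d$, then $(k/d)^{d-1}\le N_k(d)\le(5e)^d(k/d)^{d-1}$.
\item[(ii)] If $k\ge Cd$, then $M_k(d)>m_k(d)$.
\end{itemize}
\end{cor}

By Theorem~\ref{thmfk}, part (i) determines, up to a factor $C^d$, the smallest limiting proportion of pairs whose distance avoids $k$ unit intervals.

\section{Proofs}\label{proofs}

Subsection~\ref{sec21} contains three auxiliary lemmas. In Subsection~\ref{sec22} we deduce Theorem~\ref{thmmain} from two propositions, which are proved in Subsections~\ref{sec23} and~\ref{sec24}. Subsection~\ref{sec25} proves Theorem~\ref{thmnear} and can be read independently. The corollaries are derived in Subsection~\ref{sec26}. We first outline the two main arguments.\\

{\bf Proof of Theorem~\ref{thmmain}: } Let $\rho(x)$ be the radius of the smallest ball around $x$ that holds $Q$ points of the set, where $Q$ is roughly exponential in $d$. Fix two points $x,y$. Move $x$ inside its ball without changing its distance to $y$, and move $y$ inside its ball without changing its distance to the original $x$. The squared distance then changes by at most $2\rho(x)\rho(y)$. We call the interval of this radius around $\|x-y\|^2$ the \emph{window} of the pair, and we estimate in two ways how many squared distances a typical window contains.

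The first estimate is algebraic. If windows contained only $O(d)$ squared distances, then large pieces of different balls would behave as if they lay in mutually orthogonal subspaces. Lemma~\ref{lemalg} shows that $\R^d$ has no room for many such pieces.

The second estimate is geometric. It says that a set with many more than $(k/d)^{d/2}Q$ points has a subset in which a typical window does contain only $O(d)$ squared distances. Here we use an idea of Solymosi and Vu \cite{SV}: after a suitable partition, two points of one part have a rich bisector hyperplane, and one can pass to a lower dimension. We use thin slabs in place of hyperplanes. We partition by the packing lemma, whose constant is only exponential in $d$ (see \cite{CW,FPSSZ} for earlier geometric uses of packings). This alone would lose a factor $\sqrt d$ in the number of distances, since in high dimension most pairs use only a $1/\sqrt d$ fraction of the range of distances. We recover this factor by shrinking the set until its typical distances lie in a stretch that contains only $O(k/\sqrt d)$ of the $k$ values. The shrinking and the passage to slabs are carried out together, by choosing a subset of maximum weight.\\

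{\bf Proof of Theorem~\ref{thmnear}: } As in \cite{EMP,FK}, we split the set into clusters whose diameters are negligible compared with the distances between them. By induction, each cluster is replaced with a homogeneous ideal whose codimension is the size of the cluster. The ideal remembers how many distances the cluster has to each remote point. This is what is needed to interpolate on all clusters at once by polynomials of degree $2k$.

\subsection{Auxiliary lemmas}\label{sec21}

For a finite non-empty set $S\subset\R^d$, let $H_S(J)$ be the dimension of the space of functions on $S$ given by polynomials of degree at most $J$. It is invariant under translations of $S$ and monotone under inclusion, and
\begin{equation}\label{eqH}
1\le H_S(J)\le\binom{d+J}{d}\le\big(e(1+J/d)\big)^d.
\end{equation}
If $S$ is a $k$-distance set, then $H_S(2k)=|S|$. Indeed, for $p\in S$ the product of the polynomials $\|x-p\|^2-\tau$, over all positive squared distances $\tau$, vanishes at every point of $S$ except $p$.

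\begin{lem}\label{lemalg}
Let $S_1,\dots,S_\ell\subset\R^d$ be finite and non-empty. Suppose that for all $i\ne j$ the scalar product takes at most $b$ values on $S_i\times S_j$. Then for every integer $J\ge0$ we have
\[\prod_{i=1}^\ell H_{S_i}(J)\le\binom{d+\ell J}{d}\prod_{i=1}^\ell H_{S_i}(\ell b).\]
\end{lem}

\begin{proof}
A form of degree $s$ can be written as $x\mapsto\ip{F}{x^{\otimes s}}$ for a tensor $F$. Its values on $S_i$ do not change if $F$ is replaced by its orthogonal projection to the span of $\{y^{\otimes s}:y\in S_i\}$. Hence, on $S_i$, the polynomials of degree at most $J$ are spanned by the functions $\ip yx^s$ with $y\in S_i$ and $0\le s\le J$. The left-hand side is therefore the dimension of the space of functions of $(x_1,\dots,x_\ell)\in S_1\times\dots\times S_\ell$ spanned by the products
\[\prod_{i=1}^\ell\ip{y_i}{x_i}^{s_i},\qquad y_i\in S_i,\quad 0\le s_i\le J.\]
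Put $z=x_1+\dots+x_\ell$, substitute $\ip{y_i}{x_i}=\ip{y_i}{z}-\sum_{j\ne i}\ip{y_i}{x_j}$ and expand. Every term is a polynomial in $z$ of degree at most $\ell J$, multiplied by powers of the functions $\ip{y_i}{x_j}$ with $i\ne j$. Such a function takes at most $b$ values on $S_j$, so each of its powers agrees on $S_j$ with a polynomial in $x_j$ of degree less than $b$. Thus every term has the form $f(z)f_1(x_1)\cdots f_\ell(x_\ell)$ with $\deg f\le\ell J$ and $\deg f_j\le\ell b$. The dimension of the span of these functions is at most the right-hand side.
\end{proof}

The next lemma is a version of the Besicovitch covering argument.

\begin{lem}\label{lembes}
Let $A\subset\R^d$ be finite. For each $x\in A$ let $B_x$ be a closed ball with centre $x$ that contains at least $Q$ points of $A$. Then for any $Y\subseteq A$ and $q>0$, at most $3^dq|A|/Q$ points $x\in Y$ satisfy $|Y\cap B_x|\le q$.
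\end{lem}

\begin{proof}
Go through these points in order of non-increasing radius, and select $B_x$ if $x$ is not covered by the balls selected earlier. The distance between two selected centres exceeds both radii. So a common point of two selected balls is different from their centres, and sees them at an angle greater than $\pi/3$. By comparing volumes, there are at most $3^d$ unit vectors with pairwise distances greater than $1$. Hence no point lies in more than $3^d$ selected balls, and at most $3^d|A|/Q$ balls are selected. They cover all the points in question, and each contains at most $q$ points of $Y$.
\end{proof}

Haussler's packing lemma \cite{Hau} states the following. Let $0<\ep\le 1$, and let $\mathcal F$ be a family of subsets of a finite set $\Omega$, of VC-dimension at most $v$. If any two members of $\mathcal F$ differ in more than $\ep|\Omega|$ elements, then $|\mathcal F|\le e(v+1)(2e/\ep)^v$. We use it in the following standard form.

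\begin{lem}\label{lempack}
Let $V$ be a space of real functions on a finite set $\Omega$ with $\dim V\le v$, and let $0<\ep\le1$. In any family of sets of the form $\{f\ge0\}$ with $f\in V$, one can choose at most $e(v+1)(2e/\ep)^v$ members so that every member differs from a chosen one in at most $\ep|\Omega|$ elements.
\end{lem}

\begin{proof}
Any $v+1$ points $p_i\in\Omega$ satisfy a relation $\sum c_if(p_i)=0$ for all $f\in V$, in which some $c_i$ is negative. No set $\{f\ge0\}$ contains exactly those $p_i$ for which $c_i\ge0$. So the VC-dimension is at most $v$. Now take a maximal subfamily whose members pairwise differ in more than $\ep|\Omega|$ elements.
\end{proof}

\subsection{Proof of Theorem~\ref{thmmain}}\label{sec22}

Until the end of Subsection~\ref{sec24}, $X\subset\R^d$ is a $k$-distance set, $D$ is the set of its positive squared distances, $\lambda=k/d\ge1$, and $Q\ge2$ is an integer.

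Let $A\subseteq X$ with $|A|\ge Q$. For $x\in A$, let $\rho_A(x)$ be the smallest radius of a closed ball with centre $x$ that contains at least $Q$ points of $A$. We will use three immediate properties.
\begin{itemize}
\item We have $\rho_A(x)^2\in D$, so $\rho_A$ is positive and takes at most $k$ values.
\item Fewer than $Q$ points of $A$ are at distance less than $\rho_A(x)$ from $x$.
\item The value $\rho_A(x)$ does not decrease when $A$ is replaced by a subset.
\end{itemize}
For $x,y\in A$ put
\[\nu_A(x,y)=\Big|\big\{\tau\in D\cup\{0\}:\ \big|\tau-\|x-y\|^2\big|\le2\rho_A(x)\rho_A(y)\big\}\Big|.\]

\begin{prop}\label{propgeo}
There are absolute constants $C_1,C_2\ge1$ with the following property. If $|X|\ge C_1^d\lambda^{d/2+3}Q$, then there is $A\subseteq X$ with $|A|\ge Q$ such that, for independent uniformly random $x,y\in A$,
\begin{equation}\label{eqtail}
\Pr\big[\nu_A(x,y)>sd\big]\le C_2s^{-1/12}\qquad\text{for all }s\ge1.
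\end{equation}
\end{prop}

\begin{prop}\label{propalg}
There is an absolute constant $C_3\ge1$ with the following property. If $A\subseteq X$ satisfies $|A|\ge Q$ and \eqref{eqtail}, then $Q\le C_3^d\lambda^{5\sqrt d}$.
\end{prop}

Take $Q=\lfloor C_3^d\lambda^{5\sqrt d}\rfloor+1$. By Proposition~\ref{propalg}, the conclusion of Proposition~\ref{propgeo} fails. Therefore
\[|X|<C_1^d\lambda^{d/2+3}Q\le(2C_1C_3)^d\lambda^{d/2+8\sqrt d},\]
which proves Theorem~\ref{thmmain}.

\subsection{Proof of Proposition~\ref{propalg}}\label{sec23}

Let $x_1,x_2,\dots$ be independent uniformly random points of $A$. For $1\le i\le\ell$ define
\[S_i^\ell=\big\{x\in A:\ \|x-x_i\|\le\rho_A(x_i),\ \text{ and }\ \|x-x_j\|=\|x_i-x_j\|\text{ for all }j\le\ell,\ j\ne i\big\}.\]
This set contains $x_i$. For $i\ne j$, $x\in S_i^\ell$ and $y\in S_j^\ell$ we have
\begin{align*}
-2\ip{x-x_i}{y-x_j}&=\|x-y\|^2-\|x-x_j\|^2-\|x_i-y\|^2+\|x_i-x_j\|^2\\
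&=\|x-y\|^2-\|x_i-x_j\|^2.
\end{align*}
The left-hand side has absolute value at most $2\rho_A(x_i)\rho_A(x_j)$. Hence the scalar product takes at most $\nu_A(x_i,x_j)$ values on $(S_i^\ell-x_i)\times(S_j^\ell-x_j)$.

We estimate $\E\log|S_1^\ell|$ from both sides.\medskip

{\bf Upper bound.} Put $F(\ell,J)=\E\log H_{S_1^\ell}(J)$. Since $S_1^{\ell+1}\subseteq S_1^\ell$, this is non-increasing in $\ell$. Let
\[b_\ell=\lceil(C_2\ell^3)^{12}\rceil\, d\qquad\text{and}\qquad J_\ell=\ell b_\ell\le C\ell^{37}d.\]
By \eqref{eqtail} and the union bound, with probability at least $1-1/\ell$ we have $\nu_A(x_i,x_j)\le b_\ell$ for all $i<j\le\ell$. On this event Lemma~\ref{lemalg} gives
\[\sum_{i=1}^\ell\log H_{S_i^\ell}(J)\le\log\binom{d+\ell J}{d}+\sum_{i=1}^\ell\log H_{S_i^\ell}(J_\ell).\]
Outside this event, the left-hand side is at most $\ell\log\binom{d+J}{d}$. The sets $S_1^\ell,\dots,S_\ell^\ell$ have the same distribution. Taking expectations, dividing by $\ell$ and using \eqref{eqH}, we obtain
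\begin{equation}\label{eqrec}
F(\ell,J)\le F(\ell,J_\ell)+\frac{2d}{\ell}\log\big(e(1+\ell J/d)\big)\qquad\text{for all }\ell\ge1,\ J\ge0.
\end{equation}
In particular,
\[F(2\ell,J_{2\ell})\le F(\ell,J_{2\ell})\le F(\ell,J_\ell)+\frac{Cd\log(2\ell)}{\ell}.\]
We have $F(1,J_1)\le Cd$ by \eqref{eqH}, and the sum of $\log(2\ell)/\ell$ over the powers of two converges. So $F(\ell,J_\ell)\le Cd$ for every power of two $\ell$. For such $\ell$, \eqref{eqrec} with $J=2k$ yields
\begin{equation}\label{equp}
\E\log|S_1^\ell|=F(\ell,2k)\le Cd+\frac{2d}\ell\log\lambda.
\end{equation}

{\bf Lower bound.} Fix $x_2,\dots,x_\ell$. The distances to these points split $A$ into at most $(k+1)^\ell$ classes. The set $S_1^\ell$ is the intersection of the class of $x_1$ with the closed ball of radius $\rho_A(x_1)$ around $x_1$. Apply Lemma~\ref{lembes} to each class, with $q=Q/(2\cdot3^d(k+1)^\ell)$. We get $\Pr[|S_1^\ell|\le q]\le1/2$. Since $|S_1^\ell|\ge1$, it follows that $\E\log|S_1^\ell|\ge\frac12\log q$.\medskip

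Comparing this with \eqref{equp} and using $k+1\le2d\lambda$, we conclude that
\[\log Q\le Cd+\ell\log(2d)+\Big(\ell+\frac{4d}\ell\Big)\log\lambda.\]
Let $\ell$ be a power of two in $[\sqrt d,2\sqrt d]$. Then $\ell\log(2d)\le Cd$ and $\ell+4d/\ell\le5\sqrt d$. The proposition follows.

\subsection{Proof of Proposition~\ref{propgeo}}\label{sec24}

Put
\[L=\sqrt\lambda,\qquad\delta=d^{-1/2},\qquad\eta=256/\lambda.\]

{\bf Step 1. The choice of $A$.} List $D$ in increasing order. For $s=1,2,4,\dots$, let $T_s$ consist of the elements whose position in the list is divisible by $sd$. Then $|T_s|\le\lambda/s$. Let $\omega$ be the measure on $\R$ with density
\[\sum_{s=1,2,4,\dots}\ \sum_{\tau\in T_s}\sqrt{sd}\cdot\mathbf 1_{[\log\tau-\eta,\ \log\tau+\eta]}.\]
Its total mass is at most $512\sqrt d\sum_ss^{-1/2}\le C\sqrt d$. Define
\[\psi(v)=\int_\R\frac{d\omega(z)}{(v-z)^2+\delta^2},\qquad\Psi(u)=\int_{-\infty}^u\psi(v)\,dv.\]
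The function $\Psi$ is non-decreasing, and $0\le\Psi\le\pi\omega(\R)/\delta\le C_0d$ for an absolute constant $C_0$.

Consider pairs $(A,U)$, where $A\subseteq X$ is non-empty and $U\subseteq\R^d$ is an affine subspace. Call such a pair \emph{admissible} if $|A|<Q$ or
\begin{equation}\label{eqadm}
\dist(x,U)^2\le\frac{d-\dim U}{16d}\,\rho_A(x)^2\qquad\text{for all }x\in A.
\end{equation}
A pair stays admissible when $A$ is replaced by a non-empty subset. Let $r(A)$ be the radius of the smallest ball containing $A$. The \emph{weight} of the pair is
\[|A|\cdot L^{-\dim U}\cdot\exp\big(-\Psi(\log(2r(A)^2))\big),\]
where $\Psi(-\infty)=0$. The weight takes finitely many values.

Fix an admissible pair $(A,U)$ of maximum weight, and put $j=\dim U$. Comparing it with the admissible pair $(X,\R^d)$, we get
\begin{equation}\label{eqsize}
|A|\ge e^{-C_0d}L^{j-d}|X|\ge(C_1e^{-C_0})^d\lambda^3L^jQ.
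\end{equation}
We take $C_1$ sufficiently large. In particular, $|A|\ge Q$, so \eqref{eqadm} holds. Write $\rho=\rho_A$, $r=r(A)>0$ and $u=\log(2r^2)$. Let $\bar x$ denote the orthogonal projection of $x$ to $U$. The set $A$ has the following properties.
\begin{itemize}
\item[(a)] For $h\ge0$, any closed ball of squared radius at most $e^{-h}r^2$ contains at most $|A|\exp(-\int_{u-h}^u\psi)$ points of $A$.
\item[(b)] For any hyperplane $U'$ of $U$, at most $|A|/L$ points $y\in A$ satisfy $\dist(\bar y,U')\le\rho(y)/(4\sqrt d)$.
\item[(c)] For any $x\in A$ we have $\|x-\bar x\|\le\rho(x)/4$.
\end{itemize}
Property (c) follows from \eqref{eqadm}. For (a) and (b), let $A'$ be the set of points in question, which we may assume to be non-empty. In (a), the pair $(A',U)$ is admissible and $\log(2r(A')^2)\le u-h$. In (b), the pair $(A',U')$ is admissible by the Pythagorean theorem, and $r(A')\le r$. In both cases the bound follows from the maximality of the weight.

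In the rest of the proof $x,y\in A$ are independent and uniformly random, and $t=\|x-y\|^2$.\medskip

{\bf Step 2. The windows are short.}

\begin{lem}\label{lemshort}
With probability at least $1-2/\lambda$ we have $2\rho(x)\rho(y)<128\,t/\lambda$.
\end{lem}

\begin{proof}
By symmetry, it is enough to show that $\Pr[\rho(x)\ge8\|x-y\|/L]\le1/\lambda$. Fix $y$ and two numbers $R\ge0$ and $\varrho>0$ with $\varrho\ge8R/L$. Consider the points $x\in A$ with $\|x-y\|=R$ and $\rho(x)=\varrho$. Their projections lie in a ball of radius $R$ in $U$. This ball can be covered by $(1+8R/\varrho)^j\le(2L)^j$ balls of radius $\varrho/4$. If two of the points project into the same small ball, then by (c) their squared distance is at most $\varrho^2/4+\varrho^2/4<\varrho^2$. So each small ball accounts for fewer than $Q$ points.

There are at most $k(k+1)\le2d^2\lambda^2$ relevant pairs $(R,\varrho)$. The probability is thus at most $2d^2\lambda^2(2L)^jQ/|A|$, which is at most $1/\lambda$ by \eqref{eqsize}.
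\end{proof}

{\bf Step 3. The typical distances lie where $\omega$ is small.} We need the following elementary fact, which is proved in the appendix.

\begin{cla}\label{claball}
If a finite set in $\R^d$ lies in a ball of radius $r$, then at least a $3/32$ fraction of it lies in a ball of squared radius $(1-\frac3{16d})r^2$.
\end{cla}

\begin{lem}\label{lemconc}
For every $a>0$ there is an open interval $I$, possibly empty or unbounded, such that $\omega(I+[-\delta,\delta])\le2a$ and $\Pr[t>0\text{ and }\log t\notin I]\le22e^{-a/360}$.
\end{lem}

\begin{proof}
For $z\in\R$ let $K_z=[\min\{u,z\}-\delta,\ \max\{u,z\}+\delta]$. Let $\mathcal E_z$ be the event $t\ge e^z$ if $z\ge u$, and the event $t\le e^z$ if $z<u$. We first show that
\begin{equation}\label{eqconc}
\Pr[\mathcal E_z]\le11e^{-\beta/360},\qquad\text{where }\beta=\omega(K_z).
\end{equation}
Put $\Delta=|z-u|$, and place the origin at the centre of the smallest ball containing $A$. We distinguish three cases.\medskip

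{\bf Case 1:} $\Delta\le\delta$. Let $h=3/(16d)\le\delta$. Every point of $[u-h,u]$ is within $3\delta$ of every point of $K_z$, so $\psi\ge\beta d/10$ on $[u-h,u]$. By Claim~\ref{claball} and (a), we have $3/32\le e^{-3\beta/160}$. Hence the right-hand side of \eqref{eqconc} is at least $1$.\medskip

{\bf Case 2:} $\delta<\Delta\le2$. Let $\theta=\Delta/6$. On $\mathcal E_z$ we have $|t-2r^2|\ge2r^2(1-e^{-\Delta})\ge4\theta r^2$. Since
\[2r^2-t=(r^2-\|x\|^2)+(r^2-\|y\|^2)+2\ip xy,\]
one of the four numbers $r^2-\|x\|^2$, $r^2-\|y\|^2$, $\ip xy$, $-\ip xy$ is then at least $\theta r^2$. Each of these four events confines one of the two points to a ball of squared radius $(1-\theta^2)r^2$ that depends only on the other point. This is clear for the first two. If $\pm\ip xy\ge\theta r^2$, then the unit vector $v=\pm y/\|y\|$ satisfies $\ip xv\ge\theta r$, and so $\|x-\theta rv\|^2\le(1-\theta^2)r^2$.

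Every point of $[u-\theta^2,u]$ is within $3\Delta$ of every point of $K_z$, so $\psi\ge\beta/(10\Delta^2)$ on this interval. Now (a) with $h=\theta^2$ gives $\Pr[\mathcal E_z]\le4e^{-\beta/360}$.\medskip

{\bf Case 3:} $\Delta>2$. If $z>u$, then $\mathcal E_z$ is impossible, because $t\le4r^2$. If $z<u$, then on $\mathcal E_z$ the point $x$ lies in the ball around $y$ of squared radius $e^z\le e^{-(\Delta-1)}r^2$. Every point of $K_z$ is within $3$ of all points of some unit subinterval of $[z+1,u]$. Hence $\int_{z+1}^u\psi\ge\beta/10$, and (a) with $h=\Delta-1$ gives $\Pr[\mathcal E_z]\le e^{-\beta/10}$.\medskip

This proves \eqref{eqconc}. Let $I=\{z:\omega(K_z)<a\}$. If $I$ is empty, then $\omega(K_u)\ge a$. Case 1 then shows that $11e^{-a/360}\ge1$, and there is nothing to prove. Otherwise $I$ is an open interval containing $u$, since $\omega(K_z)$ is continuous in $z$ and does not decrease as $z$ moves away from $u$. The set $I+[-\delta,\delta]$ is the union of the two nested families $\{K_z:z\in I,\ z\ge u\}$ and $\{K_z:z\in I,\ z\le u\}$, so its measure is at most $2a$. It remains to apply \eqref{eqconc} to the finite endpoints of $I$.
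\end{proof}

{\bf Step 4. A typical window avoids a given small set.}

\begin{lem}\label{lemavoid}
Let $T\subset\R$ be finite, and let $p$ be the probability that $|t-\tau|\le2\rho(x)\rho(y)$ for some $\tau\in T$. Then
\[p^3\le C\Big(\frac{|T|\sqrt d}{\lambda}+\frac1L\Big).\]
\end{lem}

\begin{proof}
We may assume that $p>0$. This time place the origin in $U$, and define
\[\tilde t(x,y)=\|x\|^2+\|y\|^2-2\ip{\bar x}{\bar y}.\]
By (c), we have $|\tilde t(x,y)-t|=2|\ip{x-\bar x}{y-\bar y}|\le\rho(x)\rho(y)/8$.

For a value $\varrho$ of the function $\rho$ and a point $y\in A$, put $w=\varrho\rho(y)/(4\sqrt d)$. Call an interval $[iw,(i+1)w)$ with $i\in\mathbb Z$ \emph{$(\varrho,y)$-marked} if it contains a point within $3\varrho\rho(y)$ of $T$. There are at most $N=26\sqrt d\,|T|$ such intervals. With probability at least $p$, the number $\tilde t(x,y)$ lies in a $(\rho(x),y)$-marked interval. Let $\kappa(x,y)$ be the number of $(\rho(x),y)$-marked intervals whose left endpoint is at most $\tilde t(x,y)$.\medskip

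\emph{The partition.} Fix $\varrho$. Let $\Omega$ be the set of pairs $(y,\xi)$, where $y\in A$ and $\xi$ is the left endpoint of a $(\varrho,y)$-marked interval. Then $|\Omega|\le N|A|$. To each $x\in A$ with $\rho(x)=\varrho$ assign the set $\{(y,\xi)\in\Omega:\tilde t(x,y)-\xi\ge0\}$. The sets assigned to $x$ and $x'$ differ in exactly $\sum_{y\in A}|\kappa(x,y)-\kappa(x',y)|$ elements. The functions $(y,\xi)\mapsto\tilde t(x,y)-\xi$ lie in the span of $1$, $\|y\|^2-\xi$ and the $j$ coordinates of $\bar y$. So we may apply Lemma~\ref{lempack} with $v=j+2$ and $\ep=1/L$.

Doing this for every $\varrho$, we partition $A$ into
\[m\le k\cdot e(j+3)(2eL)^{j+2}\le C^d\lambda^2L^j\]
parts. The function $\rho$ is constant on each part $\Pi$, and there is a point $x_\Pi$ with the same value of $\rho$ such that
\begin{equation}\label{eqpart}
\E_y|\kappa(x,y)-\kappa(x_\Pi,y)|\le N/L\qquad\text{for all }x\in\Pi.
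\end{equation}

Let $\Pi$ be the part that contains the random point $x$, and choose $x'\in\Pi$ uniformly at random. Given $\Pi$ and $y$, the points $x$ and $x'$ are independent and uniform in $\Pi$. We estimate from both sides the probability of the event $\mathcal C$ that $\tilde t(x,y)$ and $\tilde t(x',y)$ lie in the same $(\rho(x),y)$-marked interval.\medskip

\emph{Lower bound.} By \eqref{eqpart} and Markov's inequality, with probability at least $p/2$ the number $\tilde t(x,y)$ lies in a marked interval and $|\kappa(x,y)-\kappa(x_\Pi,y)|\le2N/(pL)$. In this case $\tilde t(x,y)$ lies in the $\kappa(x,y)$-th marked interval from the left. This is one of at most $K=4N/(pL)+1$ intervals that are determined by $\Pi$ and $y$. Apply the Cauchy--Schwarz inequality first to these intervals, and then to the choice of $\Pi$ and $y$. We obtain
\[\Pr[\mathcal C]\ge\frac{p^2}{4K}.\]

\emph{Upper bound.} Fewer than $Q$ points are at distance less than $\rho(x)$ from $x$. By \eqref{eqsize},
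\[\Pr\big[\|x-x'\|<\rho(x)\big]\le\sum_\Pi\frac{|\Pi|}{|A|}\cdot\frac Q{|\Pi|}=\frac{mQ}{|A|}\le\frac1L.\]
Now fix $x,x'$ in one part with $\|x-x'\|\ge\varrho$, where $\varrho=\rho(x)=\rho(x')$. By (c), we have $\|\bar x-\bar x'\|\ge\varrho/2$. The difference
\[\tilde t(x,y)-\tilde t(x',y)=\|x\|^2-\|x'\|^2-2\ip{\bar x-\bar x'}{\bar y}\]
is therefore an affine function of $\bar y\in U$ whose gradient has length at least $\varrho$. Its zero set is a hyperplane $U'$ of $U$. On $\mathcal C$ the difference is less than $\varrho\rho(y)/(4\sqrt d)$ in absolute value, so $\dist(\bar y,U')\le\rho(y)/(4\sqrt d)$. Since $y$ is independent of $(x,x')$, property (b) shows that this has probability at most $1/L$. Altogether, $\Pr[\mathcal C]\le2/L$.\medskip

The two bounds give $p^2\le8K/L=32N/(p\lambda)+8/L$. Multiplying by $p\le1$ proves the lemma.
\end{proof}

{\bf Step 5. Verification of \eqref{eqtail}.} By adjusting $C_2$, we may assume that $s\ge256$ is a power of two. Since $\nu_A\le k+1$, we may also assume that $s\le\lambda$.

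Let $I$ be the interval given by Lemma~\ref{lemconc} for $a=s^{1/4}$. Let $T$ be the set of those $\tau\in T_s$ for which $[\log\tau-\eta,\log\tau+\eta]$ meets $I$. Each of these segments overlaps $I+[-\delta,\delta]$ in length at least $\min\{\eta,\delta\}$. By the definition of $\omega$,
\[|T|\sqrt{sd}\,\min\{\eta,\delta\}\le2s^{1/4}.\]
If $\delta\le\eta$, then $|T|\le2s^{-1/4}<1$, so $T$ is empty. If $\delta>\eta$, then $|T|\sqrt d\le2s^{-1/4}/\eta$. In both cases
\begin{equation}\label{eqT}
|T|\sqrt d/\lambda\le s^{-1/4}.
\end{equation}

Suppose that $\nu_A(x,y)>sd$. Then at least $sd$ consecutive elements of $D$ are within $2\rho(x)\rho(y)$ of $t$, and one of them, say $\tau$, belongs to $T_s$. If the event of Lemma~\ref{lemshort} holds, then $t>0$ and $|\tau/t-1|<128/\lambda\le1/2$, so $|\log\tau-\log t|\le\eta$. If also $\log t\in I$, then $\tau\in T$. Combining Lemmas~\ref{lemshort}, \ref{lemconc} and~\ref{lemavoid} with \eqref{eqT} and $s\le\lambda$, we get
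\[\Pr\big[\nu_A(x,y)>sd\big]\le\frac2\lambda+22e^{-s^{1/4}/360}+C\big(s^{-1/4}+\lambda^{-1/2}\big)^{1/3}\le C_2s^{-1/12}.\]
This completes the proof of Proposition~\ref{propgeo}.

\subsection{Proof of Theorem~\ref{thmnear}}\label{sec25}

Take a sequence of $\ep$-nearly $k$-distance sets in $\R^d$, all of the same size, with $\ep\to0$. After labelling the points, we regard the sequence as a single moving set $P$. All limits below are taken along the sequence. Colour each pair of points by the index of one of the $k$ intervals that contains its distance. Passing to a subsequence, we may assume the following.
\begin{itemize}
\item The colouring does not change, and neither does the ordering of the pairs by distance.
\item Each vector $(p-q)/\|p'-q'\|$, where $p,q,p',q'\in P$ and $p'\ne q'$, either converges or tends to infinity in norm.
\end{itemize}
Note that all distances are at least $1$, and that two distances of the same colour differ by $o(1)$.

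For a non-empty $A\subseteq P$, let $k(A)$ be the number of colours that occur inside $A$. Call $p\in P\setminus A$ \emph{far} from $A$ if $\diam A=o(\|a-p\|)$ for $a\in A$. In this case $(a-p)/\|a-p\|$ tends to a unit vector $u(p,A)$ that does not depend on $a\in A$. Let $n(p,A)$ be the number of colours that occur between $p$ and $A$. Write $\mathcal R=\R[x_1,\dots,x_d]$.

\begin{lem}\label{lemideal}
For every non-empty $A\subseteq P$ there is a homogeneous ideal $\mathcal I_A\subset\mathcal R$ with $\dim\mathcal R/\mathcal I_A=|A|$ that contains
\begin{enumerate}
\item the form $\ip{u(p,A)}{x}^{n(p,A)}$, for every $p$ that is far from $A$;
\item all forms of degree greater than $2k(A)$.
\end{enumerate}
\end{lem}

For $A=P$ the second property gives $|P|\le\binom{d+2k}{d}$. So the lemma implies the theorem.

\begin{proof}
We use induction on $|A|$. If $|A|=1$, take $\mathcal I_A=(x_1,\dots,x_d)$. Let $|A|\ge2$. Fix $a_0\in A$ and put $\Delta=\diam A\ge1$. Let $B\subset\R^d$ be the set of the limits of $(a-a_0)/\Delta$ for $a\in A$, and let the \emph{cluster} $A_b$ consist of the points with limit $b$. Since $|B|\ge2$, the ideals $\mathcal I_{A_b}$ exist by induction. Put
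\[\mathcal J_b=\{f\in\mathcal R:f(b+x)\in\mathcal I_{A_b}\},\qquad\mathcal J=\bigcap_{b\in B}\mathcal J_b.\]
Each $\mathcal J_b$ contains a power of the maximal ideal of $b$. By the Chinese remainder theorem, $\mathcal R/\mathcal J\cong\bigoplus_b\mathcal R/\mathcal J_b$, and this space has dimension $|A|$.

Let $\mathcal I_A$ be the ideal spanned by the top-degree forms of the polynomials in $\mathcal J$. For every $s$, the ideals $\mathcal I_A$ and $\mathcal J$ have the same codimension in the space of polynomials of degree at most $s$. In particular, $\dim\mathcal R/\mathcal I_A=|A|$.\medskip

{\bf Property 1.} Let $p$ be far from $A$, and put $u=u(p,A)$. Then $p$ is far from every cluster, with the same vector $u$. For $a\in A_b$ we have
\[\|a-p\|-\|a_0-p\|=(\ip ub+o(1))\Delta.\]
Hence clusters with different values of $\ip ub$ are joined to $p$ by disjoint sets of colours. For each value $\theta$, let $n_\theta$ be the number of colours between $p$ and the clusters with $\ip ub=\theta$. Then $\sum_\theta n_\theta=n(p,A)$. By induction, $(\ip ux-\theta)^{n_\theta}\in\mathcal J_b$ whenever $\ip ub=\theta$. Thus $\prod_\theta(\ip ux-\theta)^{n_\theta}\in\mathcal J$, and the top-degree form of this polynomial is $\ip ux^{n(p,A)}$.\medskip

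{\bf Property 2.} It is enough to show that polynomials of degree at most $2k(A)$ span $\mathcal R/\mathcal J$. For each positive distance $\sigma$ that occurs in $B$, let $k_\sigma$ be the number of colours that occur between clusters $A_b,A_{b'}$ with $\|b-b'\|=\sigma$. The colour of a pair $a,a'\in A$ determines the limit of $\|a-a'\|/\Delta$. Therefore
\begin{equation}\label{eqcol}
k(A_b)+\sum_\sigma k_\sigma\le k(A)\qquad\text{for every }b\in B.
\end{equation}

We now use the classical duality between powers of linear forms and multiple points (see \cite{EI}). Equip the forms of degree $i$ with the positive definite scalar product $(f,g)\mapsto f(\partial)g$. Let $G_b^i$ be the orthogonal complement of the degree $i$ part of $\mathcal I_{A_b}$. It maps isomorphically onto the degree $i$ part of $\mathcal R/\mathcal I_{A_b}$. By induction, it is zero for $i>2k(A_b)$. For a non-zero $g\in G_b^i$ put
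\[f_{b,g}(x)=g(x-b)\prod_\sigma\Big(1-\frac{\|x-b\|^2}{\sigma^2}\Big)^{k_\sigma}.\]
By \eqref{eqcol}, we have $\deg f_{b,g}\le2k(A)$.

Let $b'\in B\setminus\{b\}$, and put $v=b'-b$ and $n=k_{\|v\|}$. Any $p\in A_{b'}$ is far from $A_b$, the vector $u(p,A_b)$ is parallel to $v$, and $n(p,A_b)\le n$. So $\ip vx^n\in\mathcal I_{A_b}$ by induction. If $i\ge n$, it follows that the derivative $\partial_v^ng$ is orthogonal to every form of degree $i-n$. Thus $\partial_v^ng=0$, which also holds trivially if $i<n$. In coordinates in which $v$ is the first basis vector, every monomial of $g$ therefore has degree at least $i-n+1$ in the other variables. Hence $g(x-b)$ vanishes at $b'$ to order at least $i-n+1$, and $f_{b,g}$ vanishes there to order at least $i+1$.

Grade each summand of $\bigoplus_b\mathcal R/\mathcal J_b$ by the degree in $x-b$. We have shown that the image of $f_{b,g}$ is the class of $g(x-b)$ in the summand of $b$, plus elements of degree greater than $i$. By downward induction on $i$, these images span $\mathcal R/\mathcal J$.
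\end{proof}

\subsection{Proof of Corollaries~\ref{corg} and~\ref{cornear}}\label{sec26}

Let $n\ge2^d$. Since $\binom{d+k}k\le(e(1+d/k))^k<2^d$ for $1\le k\le d/10$, the bound \eqref{eqbbs} gives $g_d(n)>d/10$. Apply Theorem~\ref{thmmain} with $k=10g_d(n)$. We get $n\le C^d(k/d)^{(d+16\sqrt d)/2}$, and so $k\ge c\,d\,n^{2/(d+16\sqrt d)}$. This proves Corollary~\ref{corg}.

The lower bound in Corollary~\ref{cornear} (i) follows from $N_k(d)\ge M_k(d-1)$ and Section~\ref{sec13}. For the upper bound we use the extension by arithmetic progressions from \cite{FK}. Put $a=\lfloor k/d\rfloor$, take a set $P$ as in the definition of $N_k(d)$, and consider the points
\[Kp+iv_p,\qquad p\in P,\quad i=0,1,\dots,a.\]
Points with the same $p$ are at distance $1,2,\dots$, or $a$. For $p\ne q$ the distance is $K\|p-q\|+O(a\alpha+a^2/K)$. Choosing first $K$ large and then $\alpha,\ep$ small, we see that $(a+1)N_k(d)\le M_{k+a}(d)$. By Theorem~\ref{thmnear},
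\[N_k(d)\le\frac dk\binom{d+4k}{d}\le(5e)^d(k/d)^{d-1}.\]

For part (ii), it is enough to show that $m_k(d)<(k/d)^d$ once $k/d$ exceeds an absolute constant. For $d\ge1024$ this holds because Theorem~\ref{thmmain} gives $m_k(d)\le C^d(k/d)^{3d/4}$. For each of the finitely many remaining $d\ge2$ we have $m_k(d)=o(k^d)$ by \cite{GK,SV}.

\section{Concluding remarks}

Our argument does not give the sharp order of $g_d(n)$ when $\log n$ is much larger than $d^{3/2}$. The main loss occurs in Proposition~\ref{propalg}. Fixing the distances to $\ell$ points costs a factor of about $k^\ell$, while Lemma~\ref{lemalg} leaves a factor $(k/d)^{O(d/\ell)}$. A positive answer to the following question would contain both Theorem~\ref{thm0} (i) and the theorem of \cite{OAI}.

\begin{prb}
Is there an absolute constant $c>0$ such that $g_d(n)\ge c\,d\,n^{2/d}$ for all $d\ge3$ and $n\ge2^d$?
\end{prb}

We have made no effort to optimise the constants. The grid does not give the best constant in the lower bound either. For even $d$, consider the points of an even lattice of bounded covolume that lie in a suitably placed ball of radius $\sqrt{k/2}$. They form a $k$-distance set of size at least $((\pi e-o(1))k/d)^{d/2}$ as $d\to\infty$.

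\begin{prb}
Is it true that $\limsup_{d\to\infty}m_{\lambda d}(d)^{1/d}=(1+o(1))\sqrt{\pi e\lambda}$ as the integer $\lambda$ tends to infinity?
\end{prb}

Finally, we do not know whether the factor $2$ in Theorem~\ref{thmnear} is needed.

\begin{prb}
Is it true that $M_k(d)\le\binom{d+k}{k}$ for all $k$ and $d$?
\end{prb}

\section*{Appendix}

\begin{proof}[Proof of Claim~\ref{claball}]
Let the ball be centred at the origin, and let $v$ be uniformly random in $\{\pm d^{-1/2}\}^d$. For a point $x$ of the set, the random variable $Z=\ip xv$ is symmetric and satisfies $\E Z^2=\|x\|^2/d$ and $\E Z^4\le3(\E Z^2)^2$. By the Paley--Zygmund inequality, $Z\ge\|x\|/(2\sqrt d)$ with probability at least $\frac12\cdot\frac{(3/4)^2}{3}=\frac3{32}$. In this case
\[\Big\|x-\frac{r}{4\sqrt d}\,v\Big\|^2\le\|x\|^2-\frac{r\|x\|}{4d}+\frac{r^2}{16d}\le\Big(1-\frac3{16d}\Big)r^2.\]
For the last inequality, note that the middle expression is convex in $\|x\|\in[0,r]$, so it is enough to check the two endpoints. Averaging over $v$ gives the required ball.
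\end{proof}

\end{document}
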